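\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{nparagraph}[1][]{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem. #1}\ }{\par\medskip}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\SS{\mathbb{S}}
\def\k{\mathbf{k}}
\def\V{\mathcal{V}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\fa{\mathfrak{a}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\ev{\mathrm{ev}}
\def\var{\mathrm{var}}
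\def\tr{\mathop{\mathrm{tr}}}
\def\str{\mathop{\mathrm{str}}}
\def\cl#1{\langle #1\rangle}

\begin{document}

\title{Independence of Gelfand-Fuchs classes for superfoliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\V_{m,n}$ be the Lie superalgebra of formal vector fields in $m$ even and $n$ odd variables over $\k=\RR$ or $\CC$. Its continuous cohomology is a source of characteristic classes. A superfoliation of codimension $(m,n)$ over a manifold $X$ which is \emph{framed}, that is, has a trivialized normal bundle, gives a homomorphism
$$
\chi\colon H^\bullet(\V_{m,n},\k)\to H^\bullet(X,\k).
$$
Here the transverse structure is smooth for $\k=\RR$ and holomorphic for $\k=\CC$. There are two basic problems about such a theory.
\begin{enumerate}[label=\alph*)]
\item Compute the cohomology.
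\item Decide which of its classes are non-zero on actual foliations.
\end{enumerate}

\begin{nparagraph}
The first problem has been solved. For $m<n$ there is only one class of positive degree (\cite{AF}). For $m\ge n$ put $q=m-n$, and let $X_{2q}$ be the restriction of the universal $GL(m,\CC)$-bundle to the $2q$-skeleton of its base. The next theorem is due to Gelfand and Fuchs for $n=0$ (\cite{Fuks}) and to Astashkevich and Fuchs for $m=n$ (\cite{AF}). Pimenov proved it for $n=1$ and stated the general case as a conjecture in \cite{P1}, and proved the conjecture in \cite{P2}. The symbol $\SS$ stands for suspension.
\end{nparagraph}

\begin{atheorem}[Pimenov]\label{thmA}
For $m\ge n\ge 0$ we have $H^\bullet(\V_{m,n},\CC)\cong H^\bullet(\SS^{2n}X_{2q},\CC)$.
\end{atheorem}

\begin{nparagraph}[Independence.]
For ordinary foliations the second problem goes back to Bott and Haefliger (\cite{BH}), and the traditional expectation is that no class vanishes identically. Large independent families of classes were found by Baum and Bott, Kamber and Tondeur, Heitsch and Hurder (\cite{BB}, \cite{KT}, \cite{He2}, \cite{Hu1}, \cite{Hu2}). Characteristic classes of superfoliations were constructed by Laurent-Gengoux (\cite{LG}), who showed that they are governed by the even part of $\V_{m,n}$. We know of no earlier result on the independence of the classes of theorem \ref{thmA} for general $m\ge n\ge 1$.

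In this paper we solve the second problem in the holomorphic category for all $m\ge n\ge1$. The answer depends on the superdimension: the classes are independent if and only if $m\le 2n$. In this range we also prove that all variable classes vary independently on real superfoliations.
\end{nparagraph}

\begin{nparagraph}[Results.]
From now on $m\ge n\ge1$. Consider the Koszul complex
$$
K=\Lambda[t_1,\dots,t_m]\otimes\k[s_1,\dots,s_m],\qquad dt_i=s_i,\quad \deg s_i=2i.
$$
Give $s_i$ weight $i$ and $t_i$ weight $0$, and let $K_q$ be the quotient of $K$ by the terms of weight greater than $q$. It computes the cohomology of $X_{2q}$. The part $\widetilde H^\bullet(K_q)$ of positive degree has the \emph{Vey basis} (\cite{KT}), which consists of the monomials $t_Is_J=t_{i_1}\cdots t_{i_r}s_{j_1}\cdots s_{j_l}$ such that
\begin{equation}\label{vey}
r\ge1,\qquad i_1<\dots<i_r,\qquad i_1\le j_1\le\dots\le j_l,\qquad |J|\le q<i_1+|J|,
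\end{equation}
where $|J|=j_1+\dots+j_l$ and $l=0$ is allowed.

The normal bundle of a superfoliation has an even part $T$ of rank $m$ and an odd part $E$ of rank $n$. Our first step is to make theorem \ref{thmA} explicit.
\end{nparagraph}

\begin{atheorem}\label{thmB}
There is an explicit isomorphism $z\mapsto\cl z$ from $\widetilde H^\bullet(K_q)$ to $\widetilde H^{\bullet+2n}(\V_{m,n},\k)$. Up to a non-zero constant, $\chi\cl z$ is represented by the form $c_n(E)\cdot z(T-E)$.
\end{atheorem}

Here $c_n(E)$ is the top Chern form of a Bott connection on $E$. The form $z(T-E)$ is obtained by substituting for $s_i$ and $t_i$ the power sums of the curvature of $T-E$ and their Chern-Simons forms. The main theorem of the paper is the following.

\begin{atheorem}\label{thmC}
Consider the basis $\cl{t_Is_J}$ of $\widetilde H^\bullet(\V_{m,n},\k)$ given by (\ref{vey}).
\begin{enumerate}[label=\alph*)]
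\item The classes with $i_1+|J|>m$ vanish on every framed superfoliation, real or holomorphic.
\item For $\k=\CC$ the classes with $i_1+|J|\le m$ are linearly independent on a single framed holomorphic superfoliation over a smooth quasi-projective variety.
\end{enumerate}
In particular, the Gelfand-Fuchs classes of holomorphic superfoliations of codimension $(m,n)$ are linearly independent if and only if $m\le 2n$.
\end{atheorem}

The first classes that vanish identically occur for $\V_{3,1}$. They are $\cl{t_2s_2}$ and $\cl{t_2t_3s_2}$, of degrees $9$ and $14$.

We call a class \emph{rigid} if it is a combination of basis elements with $i_1+|J|>q+1$. Such classes are constant in smooth families of superfoliations (see \ref{par_var}). All other classes are called \emph{variable}.

\begin{atheorem}\label{thmD}
Let $n\le m\le 2n$, and let $\beta_1,\dots,\beta_r\in H^k(\V_{m,n},\RR)$, $k>0$, be linearly independent modulo rigid classes. For any real numbers $a_1,\dots,a_r$ there exist a framed real analytic superfoliation over a closed manifold $X$ and a class $\sigma\in H_k(X,\ZZ)$ such that $\int_\sigma\chi(\beta_i)=a_i$ for all $i$. This superfoliation can be deformed to one on which all the $\beta_i$ vanish.
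\end{atheorem}

There is no restriction on the degree $k$. For ordinary foliations the corresponding statement in codimension one is Thurston's theorem (\cite{Th}), and as far as we know it is open in every higher codimension. We do not settle the real case completely: we do not decide whether the rigid classes not covered by theorem \ref{thmC}(a) are independent on real superfoliations, and for $m>2n$ we treat only some of the variable ones (remark \ref{rem_last}).

\begin{nparagraph}[Outline of the proof.]
In section \ref{sec_cocycles} we write down a cocycle $\gamma$ of $\V_{m,n}$ with values in integral forms. It is annihilated by all Chern forms of weight greater than $q$, so it can be multiplied by cocycles of $K_q$. We detect the resulting classes on a family of homological vector fields. Theorem \ref{thmA} is used only to count dimensions. On the even part of $\V_{m,n}$ the cocycle $\gamma$ becomes $c_n(E)$, which gives theorem \ref{thmB} and the vanishing in theorem \ref{thmC}.

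In section \ref{sec_hol} we detect all the other classes using the orbits of a generic torus action on a highly connected open subset of a vector space. Linear foliations of this kind go back to \cite{BB} and appear in \cite{Me}.

In section \ref{sec_real} we use locally homogeneous foliations, following the method of \cite{KT}. The new point is that the even directions can be taken flat, with full $SL(m)$ symmetry, while all the curvature is produced by a Heisenberg group acting on the odd directions.
\end{nparagraph}

\section{Recollections}

All signs are governed by total parity, the sum of the cohomological degree and the parity. We write $p_i$ for the $i$-th power sum.

\begin{nparagraph}[Cochains.]\label{par_cochains}
Denote the coordinates by $w=(w^\mu)=(x^1,\dots,x^m,\xi^1,\dots,\xi^n)$. The algebra $C$ of continuous cochains of $\V_{m,n}$ is freely generated by the Taylor coefficients $c^\mu_\alpha$ of the universal vector field. Its differential $\delta$ is determined by the condition that
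$$
\delta w^\mu=\sum_\alpha c^\mu_\alpha w^\alpha
$$
extends it to an odd derivation of $C[[w]]$ with square zero. Thus a homomorphism from $C$ to a differential superalgebra $\cA$ is the same thing as an extension of the differential of $\cA$ to $\cA[[w]]$.

Let $B=C[[w]][dw]$ be the algebra of cochains with values in formal differential forms. It is bigraded by cochain degree and form degree, and has the total differential $D=\delta+d$. The elements $dx^i$ are odd and the $d\xi^a$ are even. By the Poincar\'e lemma $C\to B$ is a quasi-isomorphism. Setting $w=Dw=0$ defines a retraction of differential algebras $\ev\colon B\to C$. We put $\theta^a=\ev(d\xi^a)$. This is minus the constant term of $\delta\xi^a$.
\end{nparagraph}

\begin{nparagraph}[Chern-Weil forms.]\label{par_cw}
On the free $B$-module with basis $\partial/\partial w^\mu$ we have the connection $D+A$, where $A$ is the matrix of the Lie derivative along the universal vector field. Up to signs, $A$ is the Jacobi matrix of $\delta w$. It satisfies $\delta A+A^2=0$, so the curvature $F=dA$ has bidegree $(1,1)$. We map $K$ to $B$ by sending $s_i$ to $\str F^i$ and $t_i$ to the Chern-Simons form of $\str F^i$. Elements of weight $p$ go to elements of form degree at least $p$.

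For $n=0$ the composition with $\ev$ factors through $K_m$. The theorem of Gelfand and Fuchs says that $K_m\to C^\bullet(\V_{m,0})$ is a quasi-isomorphism (\cite{Fuks}).
\end{nparagraph}

\begin{nparagraph}[The even part.]\label{par_even}
Let $\fa\subset\V_{m,n}$ be the Lie algebra of the fields
$$
\sum f^i(x)\,\partial_{x^i}+\sum g^a_b(x)\,\xi^b\partial_{\xi^a}.
$$
The field $\sum\xi^a\partial_{\xi^a}\in\fa$ acts on the even part $(\V_{m,n})_{\bar0}$ with non-negative eigenvalues, and its kernel is $\fa$. So restriction to $\fa$ is an isomorphism on the cohomology of $(\V_{m,n})_{\bar0}$.

Put $B_\fa=C^\bullet(\fa)[[w]][dw]$ and $B_0=C^\bullet(\fa)[[x]][dx]\subset B_\fa$. Both are quasi-isomorphic to $C^\bullet(\fa)$. Over $\fa$ the matrix $A$ is block triangular, with diagonal blocks $A_T$ and $A_E$ whose entries lie in $B_0$. Hence
$$
s_i=s_i(T)-s_i(E),\qquad t_i=t_i(T)-t_i(E),
$$
where the terms on the right are defined by $A_T$ and $A_E$ with ordinary traces. Let $c_1,\dots,c_n$ be the Chern forms of $A_E$, so that $c_n=\det dA_E$. Let $h_j$ be the Chern-Simons form of $c_j$, and give $c_j$ weight $j$. There are no forms of degree greater than $m$ in $B_0$, so all products of curvature forms of total weight greater than $m$ vanish. This is Bott's vanishing theorem. We get a homomorphism
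$$
\cK=\Lambda[t_1,\dots,t_m,h_1,\dots,h_n]\otimes\k[s_1,\dots,s_m,c_1,\dots,c_n]_{\le m}\ \longrightarrow\ B_0\ \xrightarrow{\ \ev\ }\ C^\bullet(\fa),
$$
where the subscript means that we divide by the terms of weight greater than $m$.
\end{nparagraph}

\begin{nparagraph}[Superfoliations.]\label{par_fol}
We refer to \cite{BH} and \cite{LG} for details. A superfoliation of codimension $(m,n)$ on a supermanifold with underlying manifold $X$ is given by local submersions to $\k^{m|n}$, related by smooth or holomorphic changes of coordinates. We say that it is a superfoliation \emph{over} $X$. A framing lifts, uniquely up to homotopy, to a section of the bundle of formal transverse coordinate systems. This gives a flat connection form on $X$ with values in $(\V_{m,n})_{\bar0}$, and hence the homomorphism $\chi$. By \ref{par_even}, $\chi$ factors through the restriction to $H^\bullet(\fa)$.

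A foliation of codimension $m$ with normal bundle $T$, together with a foliated vector bundle $E$ of rank $n$, defines a superfoliation on the supermanifold $\Pi E$. All our examples are of this kind. For them the flat connection can be taken with values in $\fa$, and $\ev(A_T)$ and $\ev(A_E)$ become Bott connections on $T$ and $E$.
\end{nparagraph}

\begin{nparagraph}[Local cohomology.]\label{par_loc}
Let $\cA$ be a differential superalgebra which, as an algebra, is a polynomial ring in even elements $\eta^1,\dots,\eta^n$ over a subalgebra. For $S\subset\{1,\dots,n\}$ let $\cA_S$ be the localization at the $\eta^a$ with $a\in S$. The \v Cech sequence
$$
0\to\cA\to\bigoplus_{|S|=1}\cA_S\to\dots\to\cA_{\{1,\dots,n\}}\to N(\cA)\to0
$$
is exact, where $N(\cA)=\cA_{\{1,\dots,n\}}/\sum_{|S|=n-1}\cA_S$. Write $\check C(\cA)$ for the total complex formed by the terms $\cA_S$ with $S\ne\emptyset$. We obtain a long exact sequence
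\begin{equation}\label{les}
\dots\to H(\cA)\to H(\check C(\cA))\to H(N(\cA))\xrightarrow{\ \Phi\ }H(\cA)\to\dots
\end{equation}
The map $\Phi$ is $H(\cA)$-linear up to sign, and in the graded case it raises the degree by $n$. Everything is natural for homomorphisms that preserve the $\eta^a$.

We apply this to $B$ and $B_\fa$ with $\eta=d\xi$, and to $C$ with $\eta=\theta$. Up to a shift, $N(B)$ is the complex of cochains with values in the integral forms of Bernstein and Leites (\cite{BL}).
\end{nparagraph}

\section{Cocycles of $\V_{m,n}$}\label{sec_cocycles}

Define
$$
\gamma=\prod_{a=1}^n\frac{D(d\xi^a)}{d\xi^a}\ \in N(B).
$$
Each factor is a logarithmic derivative, so $\gamma$ is a cocycle. Since $D(d\xi^a)=-d(\delta\xi^a)$, it has bidegree $(n,0)$. A monomial in $N(B)$ contains at most $m$ factors $dx^i$ and has a pole along every $d\xi^a$. Therefore $N(B)$ vanishes in form degrees greater than $m-n=q$, and $\gamma$ is annihilated by all elements of $K$ of weight greater than $q$. So $z\mapsto\gamma z$ is, up to sign, a map of complexes $K_q\to N(B)$. For a cocycle $z\in K_q$ we put
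$$
\cl z=\Phi(\gamma z)\ \in\ H^{\deg z+2n}(B)=H^{\deg z+2n}(\V_{m,n},\k).
$$
By naturality $\cl z=\Phi(\ev(\gamma z))$, where $\Phi$ now refers to $C$. We have $\ev(\gamma)=\prod\delta\theta^a/\theta^a$.

\begin{lemma}\label{lem_kernel}
The kernel of $\Phi\colon H(N(C))\to H(C)$ is spanned by $\ev(\gamma)$.
\end{lemma}

\begin{proof}
Let $P=\k[\theta,\delta\theta]\subset C$. We claim that $P$ is the de Rham algebra of $\A^n$, and that $P_S\to C_S$ is a quasi-isomorphism for every $S\neq\emptyset$. We may assume that $1\in S$.

Let $w^\alpha$ be a monomial not divisible by $\xi^1$. The coefficient of $w^\alpha$ in the identity $\delta^2w^\mu=0$ gives
$$
\delta c^\mu_\alpha=\pm\,\theta^1c^\mu_{\alpha'}+r^\mu_\alpha,\qquad w^{\alpha'}=w^\alpha\xi^1.
$$
Here $r^\mu_\alpha$ involves only generators $c^\nu_\beta$ for which either $|\beta|\le|\alpha|$, or $|\beta|=|\alpha|+1$ and $w^\beta$ is not divisible by $\xi^1$. By induction on $|\alpha|$, once $\theta^1$ is inverted we can replace the generators $c^\mu_{\alpha'}$ by the $\delta c^\mu_\alpha$. So $C[1/\theta^1]$ is the free algebra on the pairs $(c^\mu_\alpha,\delta c^\mu_\alpha)$ with $\xi^1\nmid w^\alpha$, localized at $\theta^1$. Up to sign, the pairs $(\theta^a,\delta\theta^a)$ are among them. The remaining pairs generate a contractible tensor factor, and the claim follows.

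Thus $H(\check C(C))$ is the de Rham cohomology of $\A^n\setminus0$. It is spanned by $1$, which comes from $H(C)$, and by the class of $\prod\delta\theta^a/\theta^a$ in the last term of the \v Cech complex. Now apply (\ref{les}).
\end{proof}

\begin{lemma}\label{lem_inj}
The map $z\mapsto\ev(\gamma z)$ from $H(K_q)$ to $H(N(C))$ is injective.
\end{lemma}

\begin{proof}
Put $\cA_0=C^\bullet(\V_{q,0})\otimes\Omega^\bullet(GL_m)$ and $\cA=\cA_0\otimes\Omega^\bullet(\A^n)$, with algebraic differential forms. Let $g$ be the tautological matrix on $GL_m$, and let $v^a$ be the coordinates on $\A^n$. We extend the differential to $\cA[[u^1,\dots,u^m,\xi]]$, where the $u^i$ are even. On $u^1,\dots,u^q$ we use the universal vector field of $\V_{q,0}$. On the other variables we put
$$
\delta u^{q+a}=dv^a,\qquad \delta\xi^a=u^{q+a}-v^a .
$$
Clearly $\delta^2=0$. Writing this derivation in the coordinates $x=gu$ and $\xi$, we obtain by \ref{par_cochains} a homomorphism of differential superalgebras $f\colon C\to\cA$ with $f(\theta^a)=v^a$.

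The matrix $f(\ev A)$ is block triangular. Its odd-odd block is zero. Its even-even block is the gauge transform by $g$ of the connection matrix of $\V_{q,0}$, extended by zero. The gauge transformation formula for Chern-Simons forms gives
$$
f(\ev\,s_i)=s_i',\qquad f(\ev\,t_i)=t_i'+b_i+d\varepsilon_i .
$$
Here $s_i'$ and $t_i'$ are the Chern-Weil and Chern-Simons forms of $\V_{q,0}$, the $b_i$ are the standard generators of $H^\bullet(GL_m)$, and $\varepsilon_i\in\cA_0$. Products of the $s_i'$ of weight greater than $q$ vanish, so these formulas define a homomorphism $f_0\colon K_q\to\cA_0$. The element $\ev(\gamma z)$ goes to
$$
\Big(\prod dv^a/v^a\Big)\, f_0(z)\ \in\ N(\cA)=\cA_0\otimes N(\Omega^\bullet(\A^n)).
$$
The first factor is non-zero in cohomology. So it is enough to show that $f_0$ is injective in cohomology.

Replacing $d\varepsilon_i$ by $d(\tau\varepsilon_i)$, with a parameter $\tau$, gives a homotopy of homomorphisms. Hence we may drop the $\varepsilon_i$, and then $f_0$ takes values in the quasi-isomorphic subalgebra $C^\bullet(\V_{q,0})\otimes\Lambda[b_1,\dots,b_m]$. Set $b_1=\dots=b_q=0$ and write $K_q=K'\otimes\Lambda[t_{q+1},\dots,t_m]$, where $K'$ is generated by the $t_i$ and $s_i$ with $i\le q$. The resulting map
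$$
K'\otimes\Lambda[t_{q+1},\dots,t_m]\to C^\bullet(\V_{q,0})\otimes\Lambda[b_{q+1},\dots,b_m]
$$
is the Gelfand-Fuchs quasi-isomorphism on $K'$. For $i>q$ it sends $t_i$ to $b_i+t_i'$, where $t_i'$ is a cocycle of $\V_{q,0}$. Therefore it is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem_res}
There is a constant $\lambda_0\neq0$ such that for every homogeneous cocycle $z\in K_q$ the restriction of $\cl z$ to $\fa$ is the class of $\lambda_0\,c_nz\in B_0$.
\end{lemma}

\begin{proof}
Over $\fa$ we have $\delta\xi=G\xi$, where $G=\pm A_E$. So $D(d\xi)=-(dG)\xi\pm G\,d\xi$. In $N(B_\fa)$ the fraction $1/(d\xi^1\cdots d\xi^n)$ is annihilated by every $d\xi^a$. Hence
$$
\gamma=\pm\,c_n\kappa,\qquad \kappa=\frac{\xi^1\cdots\xi^n}{d\xi^1\cdots d\xi^n}.
$$
The element $\kappa$ is a cocycle. Indeed, $d\kappa=0$ by the same annihilation property. In $\delta\kappa$ the numerator contributes $(\tr G)\kappa$ and the denominator contributes $-(\tr G)\kappa$, while the terms containing $dG$ vanish because $\xi^a\kappa=0$.

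The element $c_nz\in B_0$ is a cocycle by Bott vanishing. So $\Phi(\gamma z)=\pm\,[c_nz]\,\Phi(\kappa)$, where $\Phi(\kappa)\in H^0(B_\fa)=\k$. We absorb the sign into $\lambda_0$; it depends at most on the degree of $z$, and can be removed by rescaling $\cl z$ in each degree.

To see that $\Phi(\kappa)\ne0$, restrict to the zero subalgebra of $\fa$, which replaces $B_\fa$ by the formal de Rham algebra $\Omega$. For $a\in S$ we have $1=d(\xi^a/d\xi^a)$ in $\Omega_S$. So $\check C(\Omega)$ is acyclic and $\Phi$ is an isomorphism. Finally, grade $N(\Omega)$ by giving $\xi^a$ and $d\xi^a$ degree one. The part of degree zero is $\k[[x]][dx]\,\kappa$, so $\kappa$ is not a coboundary.
\end{proof}

\begin{nparagraph}[Proof of theorem \ref{thmB}.]
By lemmas \ref{lem_kernel} and \ref{lem_inj}, the map $z\mapsto\cl z$ is injective on $\widetilde H^\bullet(K_q)$. By theorem \ref{thmA}, its source and its target $\widetilde H^{\bullet+2n}(\V_{m,n},\k)$ have the same finite dimension. For $\k=\RR$ this follows by extension of scalars. So the map is an isomorphism. The formula for $\chi\cl z$ follows from lemma \ref{lem_res} and \ref{par_fol}.\qed
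\end{nparagraph}

\section{Holomorphic superfoliations}\label{sec_hol}

We first find the classes that already vanish in $\cK$.

\begin{lemma}\label{lem_alg}
The kernel of the map $\widetilde H^\bullet(K_q)\to H^\bullet(\cK)$, $z\mapsto c_nz$, is the image of $\widetilde H^\bullet(K_m)$. It is spanned by the elements (\ref{vey}) with $i_1+|J|>m$, and it is non-zero if and only if $m>2n$.
\end{lemma}

\begin{proof}
If $z$ is a cocycle of $K_m$, then $c_nz=d(h_nz)$. Conversely, suppose that $c_nz=dy$ in $\cK$. Set $h_j=c_j=0$ for $j<n$, and keep only the terms of degree one in the pair $(h_n,c_n)$. Then $y=h_ny_1+c_ny_2$ with $y_1\in K_m$ and $y_2\in K_q$. The equation says that $dy_1=0$ in $K_m$ and $z=y_1+dy_2$ in $K_q$. This proves the first statement.

An element of the Vey basis of $K_m$ maps to zero if $|J|>q$, and to an element of the Vey basis of $K_q$ otherwise. This proves the second statement. An element (\ref{vey}) with $i_1+|J|>m$ has $J\ne\emptyset$ and $n<i_1\le j_1\le q$, so $m>2n$. Conversely, if $m>2n$, then $t_qs_q$ is such an element.
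\end{proof}

For the rest of this section $\k=\CC$.

\begin{nparagraph}[The example.]
Put $k=m+n$, $l=2m+n$ and $\TT=(\CC^*)^k$. Choose characters $\psi_1,\dots,\psi_l$ and $\varphi_1,\dots,\varphi_n$ of $\TT$, viewed as linear forms on its Lie algebra, with the following properties.
\begin{enumerate}[label=\alph*)]
\item Any $k$ of the $\psi_i$ are linearly independent.
\item The polynomials $p_1(\psi),\dots,p_m(\psi),\varphi_1,\dots,\varphi_n$ have no common zero other than the origin.
\end{enumerate}
The equations $p_1=\dots=p_m=0$ define a cone of codimension $m$ in $\CC^l$, and a generic subspace of dimension $m$ meets it only at the origin. So both conditions hold on a non-empty Zariski open set of linear forms, and this set contains integral points.

Let $\TT$ act on $\CC^l$ through the $\psi_i$, and let $U\subset\CC^l$ be the set of points with at least $k$ non-zero coordinates. The complement of $U$ has codimension $m+1$. By (a) the stabilizers in $U$ are finite, so the orbits form a holomorphic foliation of $U$ of codimension $m$. Put
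$$
Z=(\CC^{m+1}\setminus0)^k,\qquad Y=(U\times Z)/\TT .
$$
The products of orbits with $Z$ descend to a foliation of $Y$ of codimension $m$. Its normal bundle $T$ is the quotient of $\bigoplus L_{\psi_i}$ by a trivial bundle, where $L_\psi$ is the line bundle associated with a character $\psi$. The action of $\TT$ makes $E=\bigoplus L_{\varphi_a}$ a foliated bundle.

Let $X\to Y$ be the principal $GL(m)\times GL(n)$-bundle of frames of $T$ and $E$. It is a smooth quasi-projective variety, and the pullback of our superfoliation to $X$ is framed.
\end{nparagraph}

\begin{proposition}\label{prop_hol}
For this superfoliation the map $H^\bullet(\cK)\to H^\bullet(X,\CC)$ is injective.
\end{proposition}

\begin{proof}
Let $S$ be the algebra of polynomials on the Lie algebra of $\TT$, with generators of weight $1$ and degree $2$. The variety $Y$ is the complement of a closed subset of codimension $m+1$ in a vector bundle over $(\mathbb P^m)^k$. Hence $H^\bullet(Y,\CC)$ coincides with $S$ in degrees up to $2m$.

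Choose the section of the bundle of formal coordinate systems over $X$ to be equivariant for $GL(m)\times GL(n)$. This is possible because the kernel of the projection from the jet group to its linear part is contractible. Then $(\ev A_T,\ev A_E)$ is a principal connection on $X$, and the forms $s_i$ and $c_j$ come from $Y$. With a suitable normalization of the generators of $S$, their classes are
$$
\sigma_i=p_i(\psi)-p_i(\varphi)\qquad\text{and}\qquad e_j(\varphi),
$$
where $e_j$ is the elementary symmetric function.

Write $\Lambda=\Lambda[t_1,\dots,t_m,h_1,\dots,h_n]$. The forms $t_i$ and $h_j$ restrict to free generators of the cohomology of the fiber. So $\Lambda\otimes\Omega^\bullet(Y)\to\Omega^\bullet(X)$ is a quasi-isomorphism (\cite{GHV}), and $\cK\to\Omega^\bullet(X)$ factors through it.

Let $\cA$ be the quotient of $\Omega^\bullet(Y)$ by all forms of degree greater than $2m$ and by a linear complement to the closed forms in degree $2m$. It is a differential algebra which vanishes above degree $2m$, and $H^\bullet(\cA)=S_{\le m}$. A choice of closed forms for the generators of $S$ gives a quasi-isomorphism $S_{\le m}\to\cA$. It is enough to prove that $\cK\to\Lambda\otimes\cA$ is injective in cohomology.

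In $\cA$ we have $s_i=\sigma_i+d\varepsilon_i$ and $c_j=e_j(\varphi)+d\varepsilon_j'$. Consider the assignment
$$
t_i\mapsto t_i-\tau\varepsilon_i,\quad s_i\mapsto s_i-d(\tau\varepsilon_i),\quad
h_j\mapsto h_j-\tau\varepsilon'_j,\quad c_j\mapsto c_j-d(\tau\varepsilon'_j),
$$
with values in $\Lambda\otimes\cA[\tau,d\tau]$. A monomial in $s$ and $c$ of weight greater than $m$ goes to an element of $\cA[\tau,d\tau]$ of degree at least $2m+2$, hence to zero. So this assignment is a homotopy of homomorphisms defined on $\cK$. At $\tau=1$ it is the composition
$$
\cK\to\Lambda\otimes S_{\le m}\to\Lambda\otimes\cA .
$$
The middle term is the Koszul complex of the sequence $\sigma_1,\dots,\sigma_m,e_1(\varphi),\dots,e_n(\varphi)$, and the second arrow is a quasi-isomorphism.

By (b) this sequence is a homogeneous system of parameters of $S$. Therefore $S$ is free over the polynomial algebra that it generates, with a homogeneous basis containing $1$. It follows that the first arrow is the inclusion of a direct summand of complexes.
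\end{proof}

\begin{nparagraph}[Proof of theorem \ref{thmC}.]
By lemma \ref{lem_res}, the restriction of $\cl z$ to $\fa$ is a non-zero multiple of the image of $c_nz\in H^\bullet(\cK)$. Since $\chi$ factors through this restriction, part (a) follows from lemma \ref{lem_alg}. Part (b) follows from the same lemma and proposition \ref{prop_hol}. The last statement follows from theorem \ref{thmB} and the last assertion of lemma \ref{lem_alg}.\qed
\end{nparagraph}

\begin{remark}
The proof shows that the restriction from $H^\bullet(\V_{m,n},\k)$ to the cohomology of the even part is injective exactly when $m\le2n$. The latter cohomology is $H^\bullet(\cK)$, by \ref{par_even} and \cite{Kh}. So proposition \ref{prop_hol} also says that all the classes constructed in \cite{LG} are independent in the holomorphic category, including those that do not extend to $\V_{m,n}$.
\end{remark}

\section{Real superfoliations}\label{sec_real}

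In this section $\k=\RR$. We write $R_p$ for the part of $\RR[s_1,\dots,s_m]$ of weight $p$.

\begin{nparagraph}[Variation.]\label{par_var}
The kernel of $K_{q+1}\to K_q$ is $\Lambda[t_1,\dots,t_m]\otimes R_{q+1}$, with zero differential. Let
$$
\var\colon\widetilde H^\bullet(K_q)\to\Lambda[t_1,\dots,t_m]\otimes R_{q+1}
$$
be the connecting homomorphism. If we lift a cocycle $z$ to $K$, then $\var(z)$ is the component of $dz$ of weight $q+1$. The kernel of $\var$ is the image of $\widetilde H^\bullet(K_{q+1})$, so it corresponds to the space of rigid classes.

The name is justified by Heitsch's argument (\cite{He1}). A smooth family of framed superfoliations over $X$ is a framed superfoliation of codimension $(m+1,n)$ over $X\times\RR$. If $z$ is a cocycle of $K_{q+1}$, then the form $c_nz$ is closed on $X\times\RR$, so its class is the same on all slices.

The component of weight $q+2$ of the identity $d^2z=0$ reads $s_1\,\partial\var(z)/\partial t_1=0$. Hence we can write
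\begin{equation}\label{varform}
\var(z)=\sum_{I\subset\{2,\dots,m\}}t_I\,P_I(s),\qquad P_I\in R_{q+1}.
\end{equation}

Suppose now that $E$ is a sum of framed foliated line bundles, with Bott connection forms $\alpha_a$ and curvature forms $y_a=d\alpha_a$. Then $c_n=y_1\cdots y_n$, and
$$
d(\alpha_1y_2\cdots y_n\,z)=c_nz-\alpha_1y_2\cdots y_n\,dz .
$$
The components of $dz$ of weight greater than $q+1$ contribute nothing, by Bott vanishing. Thus, up to a non-zero constant,
\begin{equation}\label{split}
\chi\cl z=[\,\alpha_1y_2\cdots y_n\,\var(z)\,].
\end{equation}
In particular, all rigid classes vanish on such a superfoliation.
\end{nparagraph}

\begin{nparagraph}[Homogeneous examples.]\label{par_hom}
Let $G$ be a connected Lie group with a cocompact lattice $\Gamma$, and let $\mathrm{Lie}(G)\to\fa$ be a homomorphism whose image consists of polynomial fields and contains all the $\partial_{x^i}$. The Maurer-Cartan form then defines a framed real analytic superfoliation over the closed manifold $X=\Gamma\backslash G$. Its characteristic homomorphism is the composition
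$$
H^\bullet(\V_{m,n})\to H^\bullet(\mathrm{Lie}(G))\to H^\bullet(X).
$$
The second arrow is injective, because $\mathrm{Lie}(G)$ is unimodular and both sides satisfy Poincar\'e duality (\cite{KT}).
\end{nparagraph}

\begin{nparagraph}[The Heisenberg family.]\label{par_heis}
Let $\fn\subset\fa$ be spanned by the fields $\partial_{x^i}$ and the fields $\ell(x)\,\xi^a\partial_{\xi^a}$, where $1\le a\le n$ and $\ell$ is an affine function. Put $\fh=\fsl_m\ltimes\fn\subset\fa$. For $\lambda\in\RR$, multiplying all the functions $\ell$ by $\lambda$ defines a homomorphism $\iota_\lambda\colon\fh\to\fa$.

To obtain a cocompact lattice we enlarge $\fh$. Let $M$ be the algebra of real $m\times m$ matrices. Define the group $\mathrm{Heis}(M)=M\times M^n\times M^n$ by
$$
(u,\pi_a,\zeta_a)\,(u',\pi'_a,\zeta'_a)=(u+u',\ \pi_a+\pi'_a,\ \zeta_a+\zeta'_a+\pi_au').
$$
Let $g\in SL(m,\RR)$ act by $(u,\pi_a,\zeta_a)\mapsto(gu,\pi_ag^{-1},\zeta_a)$, and put $G=SL(m,\RR)\ltimes\mathrm{Heis}(M)$. Taking the first column of $u$, the first row of $\pi_a$ and the upper left entry of $\zeta_a$ defines a homomorphism $\mathrm{Lie}(G)\to\fh$. Extension by zero is a homomorphic section of it.

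Choose a central division algebra of degree $m$ over $\mathbb Q$ which splits over $\RR$, and an order $\mathcal O\subset M$ in it. The group $\Gamma_0$ of units of $\mathcal O$ of reduced norm one is a cocompact lattice in $SL(m,\RR)$ (\cite{BHC}). Hence $\Gamma=\Gamma_0\ltimes\mathrm{Heis}(\mathcal O)$ is a cocompact lattice in $G$. By \ref{par_hom}, the homomorphisms $\iota_\lambda$ give a family of superfoliations over $X=\Gamma\backslash G$, and $H^\bullet(\fh)\to H^\bullet(X)$ is injective.
\end{nparagraph}

\begin{lemma}\label{lem_heis}
For $\lambda=1$ we have $\chi\cl z\neq0$ as soon as one of the polynomials $P_I(-p_1(y),\dots,-p_m(y))\in\RR[y_1,\dots,y_n]$ is non-zero, where the $P_I$ are as in (\ref{varform}).
\end{lemma}

\begin{proof}
On $\fh$ the connection $\ev(A_T)$ is the projection to $\fsl_m$, which is flat. So $s_i(T)=0$, and the forms $b_i=t_i(T)$, $2\le i\le m$, are the generators of $H^\bullet(\fsl_m)$. We get
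$$
s_i=-p_i(y),\qquad t_i=b_i-\sum_a\alpha_ay_a^{i-1}\quad(i\ge2).
$$
When we substitute these expressions into (\ref{split}), the terms $\alpha_ay_a^{i-1}$ produce weight greater than $m$ and disappear. Therefore $\chi\cl z$ is the image of the class
$$
\sum_I\pm\, b_I\cdot\alpha_1Q_I(y)\ \in\ H^\bullet(\fh)=\Lambda[b_2,\dots,b_m]\otimes H^\bullet(\fn)^{\fsl_m},
$$
where $Q_I=y_2\cdots y_nP_I(-p(y))$ has degree $m$ in $y$. It remains to show that $\alpha_1Q(y)$ is non-zero in $H^\bullet(\fn)$ for every non-zero homogeneous polynomial $Q$ of degree $m$.

The group $GL(m)$ acts on $\fn$. If $V$ denotes its standard representation, then
$$
C^\bullet(\fn)=\Lambda[\alpha_1,\dots,\alpha_n]\otimes\Lambda^\bullet(V^*)\otimes\Lambda^\bullet(V\otimes\RR^n),
$$
and $y_a$ is, up to sign, the canonical element of $V^*\otimes V$ for the $a$-th copy of $V$. By the decomposition of $\Lambda^j(V\otimes\RR^n)$ into Schur functors, the invariants in $\Lambda^j(V^*)\otimes\Lambda^j(V\otimes\RR^n)$ form the space $S^j(\RR^n)$ for $j\le m$, with the monomials in $y$ as a basis. There are no other invariants. So the subcomplex of invariants, which is a direct summand, is
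$$
\Lambda[\alpha_1,\dots,\alpha_n]\otimes\RR[y_1,\dots,y_n]_{\le m}.
$$
Consider its elements $\sum\alpha_aQ_a$ with all $Q_a$ of degree $m$. The map sending such an element to $\sum y_aQ_a$ in the untruncated polynomial ring vanishes on coboundaries. It sends $\alpha_1Q$ to $y_1Q\ne0$.
\end{proof}

\begin{nparagraph}[The projective family.]\label{par_proj}
This family is needed only for $m=2n$. Realize $\fsl_{m+1}$ by projective vector fields on $\RR^m$, and put
$$
\alpha=\frac{1}{m+1}\tr\ev(A_T),\qquad y=d\alpha .
$$
For $\lambda=(\lambda_1,\dots,\lambda_n)\in\RR^n$, let $E$ be the sum of the density bundles with connection forms $\alpha_a=\lambda_a\alpha$. This extends the realization to a homomorphism $\fsl_{m+1}\to\fa$. By \ref{par_hom} we obtain a family of superfoliations over a compact quotient of $SL(m+1,\RR)$.

The form $y$ is non-degenerate on $\fsl_{m+1}/\gl_m$. The curvature of $T$ is $y\cdot1+L$, where $\tr L=y$ and $L^2=-yL$, exactly as for the Fubini-Study connection. Hence $s_i(T)=(m+1)y^i$, and the forms $b_i=t_i(T)-(m+1)\alpha y^{i-1}$ are closed. The product $\alpha\, b_2\cdots b_m$ restricts to a volume form on $\gl_m$, so $\alpha y^mb_2\cdots b_m$ is a volume form on $\fsl_{m+1}$. Multiplying by complementary monomials in the $b_i$, we see that the classes $\alpha y^mb_I$, $I\subset\{2,\dots,m\}$, are linearly independent.

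We have $s_i=(m+1-p_i(\lambda))\,y^i$, and $t_i\equiv b_i$ modulo $\alpha$. So (\ref{split}) becomes
\begin{equation}\label{proj}
\chi\cl z=\lambda_1\cdots\lambda_n\sum_IP_I\big(m+1-p_1(\lambda),\dots,m+1-p_m(\lambda)\big)\,[\alpha y^mb_I].
\end{equation}
\end{nparagraph}

\begin{nparagraph}[Proof of theorem \ref{thmD}.]
We first show that every $z$ with $\var(z)\ne0$ is detected by a member of one of the two families.

If $m<2n$, then $q+1\le n$. The power sums $p_1(y),\dots,p_n(y)$ are algebraically independent, so lemma \ref{lem_heis} applies.

If $m=2n$, then $q+1=n+1$. The kernel of the substitution $s_i\mapsto-p_i(y)$ on $R_{n+1}$ is one-dimensional. Indeed, the monomials in $s_1,\dots,s_n$ remain independent, and the only other monomial is $s_{n+1}$. The kernel is spanned by the coefficient $\rho$ of $\tau^{n+1}$ in
$$
\exp\sum_{i\ge1}s_i\,\frac{(-\tau)^i}{i},
$$
because the substitution turns this series into $\prod_a(1+y_a\tau)$. So lemma \ref{lem_heis} applies unless every $P_I$ is a multiple of $\rho$. Setting all $s_i$ equal to $m+1$ turns the series into $(1+\tau)^{-m-1}$, whose coefficients are all non-zero. Hence in the remaining case (\ref{proj}) is non-zero when the $\lambda_a$ are small and non-zero.

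Now fix $k>0$. A member of either family, together with a class $\sigma\in H_k(X,\ZZ)$, defines the functional $\beta\mapsto\int_\sigma\chi(\beta)$ on $H^k(\V_{m,n},\RR)$. Let $\Pi$ be the subgroup of the dual space generated by all these functionals. They depend polynomially on $\lambda$, and they vanish at $\lambda=0$ because $c_n=0$ there. So $\Pi$ is a path connected subgroup of a finite dimensional real vector space, and is therefore a linear subspace.

By (\ref{split}), $\Pi$ annihilates the rigid classes. By the first part of the proof it annihilates no other class. Thus $\Pi$ is the full annihilator of the rigid classes, and it contains a functional that takes the value $a_i$ on $\beta_i$ for every $i$. This functional is a finite sum of generators, so it is realized over a disjoint union of our manifolds. Scaling all the parameters $\lambda$ to zero gives the required deformation.\qed
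\end{nparagraph}

\begin{remark}\label{rem_last}
Lemma \ref{lem_heis} holds for all $m\ge n$. For an element (\ref{vey}) with $i_1+|J|=q+1$ we have $\var(t_Is_J)=t_{i_2}\cdots t_{i_r}s_{i_1}s_J$. So for arbitrary $m$ the conclusion of theorem \ref{thmD} holds for the classes $\cl{t_Is_J}$ such that $i_1+|J|=q+1$ and both $i_1$ and all the entries of $J$ are at most $n$. For the algebras $\V_{m,1}$ of \cite{P1} these are the $2^{m-1}$ classes $\cl{t_1t_{I'}s_1^{m-1}}$ with $I'\subset\{2,\dots,m\}$. When $m>2n$, the detection of the other variable classes requires curvature in the even directions as well, and we leave it open.
\end{remark}

\begin{thebibliography}{BHC}

\bibitem[AF]{AF} A. Astashkevich, D. Fuchs. \emph{On the cohomology of the Lie superalgebra $W(m|n)$.} Unconventional Lie algebras, Adv. Soviet Math. 17 (1993).

\bibitem[BB]{BB} P. Baum, R. Bott. \emph{Singularities of holomorphic foliations.} J. Differential Geom. 7 (1972).

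\bibitem[BL]{BL} I. Bernstein, D. Leites. \emph{Integral forms and the Stokes formula on supermanifolds.} Funct. Anal. Appl. 11 (1977).

\bibitem[BHC]{BHC} A. Borel, Harish-Chandra. \emph{Arithmetic subgroups of algebraic groups.} Ann. of Math. 75 (1962).

\bibitem[BH]{BH} R. Bott, A. Haefliger. \emph{On characteristic classes of $\Gamma$-foliations.} Bull. Amer. Math. Soc. 78 (1972).

\bibitem[Fu]{Fuks} D. Fuks. \emph{Cohomology of infinite-dimensional Lie algebras.} Consultants Bureau (1986).

\bibitem[GHV]{GHV} W. Greub, S. Halperin, R. Vanstone. \emph{Connections, curvature, and cohomology, vol. III.} Academic Press (1976).

\bibitem[He1]{He1} J. Heitsch. \emph{Deformations of secondary characteristic classes.} Topology 12 (1973).

\bibitem[He2]{He2} J. Heitsch. \emph{Independent variation of secondary classes.} Ann. of Math. 108 (1978).

\bibitem[Hu1]{Hu1} S. Hurder. \emph{On the secondary classes of foliations with trivial normal bundles.} Comment. Math. Helv. 56 (1981).

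\bibitem[Hu2]{Hu2} S. Hurder. \emph{Independent rigid secondary classes for holomorphic foliations.} Invent. Math. 66 (1982).

\bibitem[KT]{KT} F. Kamber, P. Tondeur. \emph{Foliated bundles and characteristic classes.} Lecture Notes in Math. 493 (1975).

\bibitem[Kh]{Kh} A. Khoroshkin. \emph{Lie algebra of formal vector fields extended by formal $\mathfrak g$-valued functions.} Zap. Nauchn. Sem. POMI 335 (2006).

\bibitem[LG]{LG} C. Laurent-Gengoux. \emph{Foliations on supermanifolds and characteristic classes.} Pacific J. Math. 228 (2006).

\bibitem[Me]{Me} L. Meersseman. \emph{A new geometric construction of compact complex manifolds in any dimension.} Math. Ann. 317 (2000).

\bibitem[P1]{P1} S. Pimenov. \emph{Gelfand-Fuchs cohomology for affine superspaces $\A^{n,1}$.} arXiv:2210.16585.

\bibitem[P2]{P2} S. Pimenov. \emph{Gelfand-Fuchs cohomology for affine superspaces $\A^{m,n}$.} arXiv:2403.15868.

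\bibitem[Th]{Th} W. Thurston. \emph{Noncobordant foliations of $S^3$.} Bull. Amer. Math. Soc. 78 (1972).

\end{thebibliography}

\end{document}
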